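\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\supp}{{\rm supp}}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title{Dynamics of horizontal-like maps\\ via the submean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh, Nguy\^en and Sibony proved that an invertible horizontal-like map
with dominant main dynamical degree has unique invariant currents and an
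exponentially mixing, hyperbolic equilibrium measure. We give a short
proof based on the Poincar\'e lemma, the Cauchy-Schwarz inequality and
the submean inequality for translates of currents. No $\ddc$-equation is
solved, and neither entropy nor Pesin theory is used. The proof also
improves the factor $1/(2k)$ in their bound for the Lyapounov exponents to
the optimal factor $1/2$.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary 37F80, Secondary 32U40, 32H50.

\noindent
{\bf Keywords:} horizontal-like map, Green current, equilibrium measure,
mixing, Lyapounov exponent, submean inequality.

\section{Introduction}

Without an invariant cone field, it is usually hard to prove that a
dynamical system has non-zero Lyapounov exponents or exponentially
decaying correlations. For holomorphic maps, bounds on the masses of
positive closed currents can take the place of pointwise bounds on
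derivatives. Horizontal-like maps are a large, non-algebraic family where
this works. Such a map stretches a product of bounded convex domains
$D=M\times N\subset\C^p\times\C^{k-p}$ across itself in the first $p$
directions and squeezes it in the others. The definitions are recalled in
Section \ref{s:maps}.

The model is a complex H\'enon map on a large bidisc, see Bedford-Smillie
\cite{BS} and Bedford-Lyubich-Smillie \cite{BLS}. Dujardin treated
invertible horizontal-like maps in dimension 2 \cite{Duj1}. In any
dimension, Dinh and Sibony introduced the main dynamical degree $d$, the
Green currents $T_\pm$ and the equilibrium measure $\mu$ \cite{DS}. Dinh,
Nguy\^en and Sibony then defined lower degrees $d_s^+$ for $s<p$ and
$d_s^-$ for $s<k-p$. Assuming that these are all smaller than $d$, they
proved that $T_\pm$ are the only invariant currents and that $\mu$ is
exponentially mixing and hyperbolic \cite[Theorem 1.1]{DNS}. Their work
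is the basis of recent results by Bianchi-Dinh-Rakhimov \cite{BDR2} and
Luo-Zhou \cite{LZ}. We know of no other proof of their full statement.

We prove it here in the following form, where $\delta_+:=d^+_{p-1}$ and
$\delta_-:=d^-_{k-p-1}$.

\begin{theorem}\label{t:main}
Let $f$ be an invertible horizontal-like map on $D$ with
$d>\max(\delta_+,\delta_-)$.
\begin{enumerate}
\item Every vertical positive closed $(p,p)$-current invariant under
$d^{-1}f^*$ is a multiple of $T_+$. Every horizontal positive closed
$(k-p,k-p)$-current invariant under $d^{-1}f_*$ is a multiple of $T_-$.
\item There is $\lambda>1$ such that, for $0<\alpha,\beta\leq2$, for
functions $\phi$ of class $\Cc^\alpha$ and $\psi$ of class $\Cc^\beta$ on
$D$, and for $n\geq0$,
$$\big|\langle\mu,(\phi\circ f^n)\psi\rangle-
\langle\mu,\phi\rangle\langle\mu,\psi\rangle\big|\leq
C_{\alpha,\beta}\,\lambda^{-n\alpha\beta}
\|\phi\|_{\Cc^\alpha}\|\psi\|_{\Cc^\beta}.$$
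\item The measure $\mu$ is hyperbolic. It has $p$ Lyapounov exponents
$\geq\frac12\log(d/\delta_+)$ and $k-p$ exponents
$\leq-\frac12\log(d/\delta_-)$.
\end{enumerate}
\end{theorem}

The hypothesis is contained in that of \cite{DNS}, and the two are in
fact equivalent by \cite{BDR1}. The bounds in the third assertion improve
those of \cite[Theorem 5.4]{DNS}, which carry a factor $1/(2k)$. They are
the analogues of de Th\'elin's bounds on compact K\"ahler manifolds
\cite{dT}.

In \cite{DNS}, the first two assertions are obtained by extending the
Green currents to singular test forms and by solving the $\ddc$-equation
with prescribed support, which requires Andreotti-Grauert theory. We only
solve the $\dd$-equation, for smooth forms. This gives exponential
convergence for smooth data. Singular data are then compared with their
convolutions, using the fact that an intersection integral is
plurisubharmonic (p.s.h.) when one of the currents is translated.

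The proof of hyperbolicity in \cite{DNS} follows \cite{dT}. It combines
the value of the entropy of $\mu$, the Brin-Katok formula, a Gromov type
inequality, Pesin theory and graph transforms. We use instead a single
non-invariant measure $\nu$, obtained from $\mu=T_+\wedge T_-$ by
smoothing $T_+$. The definition of $\delta_+$ shows that $Df^{-n}$ has
$p$ singular values which are exponentially small in $L^2(\nu)$. On the
other hand, the integral of $\log\|\bigwedge^jDf^{-n}\|$ against $\nu$ is
at least its integral against $\mu$, by the submean inequality, and
exceeds it by at most $o(n)$, by subadditivity. So $\nu$ computes all the
exponents of $\mu$. To our knowledge this argument is new.

Several ingredients are borrowed. The p.s.h. dependence on a parameter is
the simplest case of the structural varieties of \cite{DS}, and
translations are used in this way in \cite{BDR1}. The Cauchy-Schwarz
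estimate for truncated currents goes back to the study of H\'enon maps
\cite{BS,Si} and appears in the present setting in \cite{LZ}. Passing to
$D\times D$ and to p.s.h. observables in order to bound correlations is
Dinh's idea \cite{Di}, also used in \cite{DNS}. In the uniqueness proof we
play subharmonicity against an exponential bound on derivatives, as in
\cite[Theorem 4.6]{DNS}. Estimating derivatives against the trace measure
of a Green current is in the spirit of Dujardin \cite{Duj2}.

Section \ref{s:currents} contains three lemmas on currents and Section
\ref{s:maps} the only estimate in which the degrees $\delta_\pm$ enter.
Uniqueness is proved in Section \ref{s:cv}, mixing and hyperbolicity in
Section \ref{s:measure}, and Section \ref{s:ex} gives examples. The only
dynamical results that we quote in the proof are Oseledec's theorem and
the existence of $d$, $T_\pm$ and $\mu$. The regularity theorems of
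\cite{DNS} are neither used nor reproved.

\medskip\noindent
{\bf Notation and convention.} We have $1\leq p\leq k-1$ and $q:=k-p$.
The projections of $\C^k$ onto $\C^p$ and $\C^q$ are $\pi_1$ and $\pi_2$,
the standard K\"ahler form is $\omega$, and $\|X\|_K$ is the mass of a
current $X$ on $K$. We fix convex open sets $M''\Subset M'\Subset M$ and
$N''\Subset N'\Subset N$ and put $D':=M'\times N'$. We also fix
$\epsilon>0$ such that each of these four inclusions leaves a margin
larger than $2\epsilon$, and a smooth radial probability measure $\rho$
with support in the ball of radius $\epsilon$ in $\C^k$. Smooth measures
are identified with forms of top degree. The letters $\phi,\psi$ denote
real functions, smooth on $\C^k$ unless otherwise stated, and their norms
are taken on $D$.

In the proofs, {\it positive} means strongly positive \cite[III.1]{De}.
The hypothesis on the degrees is only applied to such currents, while
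uniqueness is proved among weakly positive ones. So Theorem \ref{t:main}
holds with any of the usual conventions.

\section{Currents and submean inequality}\label{s:currents}

\topic{Vertical and horizontal currents.}
A set $E\subset D$ is {\it vertical} if $\pi_1(E)\Subset M$ and {\it
horizontal} if $\pi_2(E)\Subset N$. These words apply to currents through
their supports, and we use them on other product domains as well. A
closed vertical set meets a closed horizontal set in a compact set. Hence
a vertical current can be paired with a horizontal one when one of them
is smooth, and Stokes' formula holds for this pairing.

If $R$ is a closed vertical $(p,p)$-current, then $(\pi_2)_*R$ is a
constant function on $N$, the {\it slice mass} $\|R\|_v$. It equals
$\langle R,\pi_2^*\Omega\rangle$ for any smooth probability measure
$\Omega$ with compact support in $N$. For smooth $R$, it is the integral
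of $R$ on any $M\times\{w\}$. The slice mass $\|S\|_h$ of a closed
horizontal $(q,q)$-current is defined symmetrically. Let $\Cc_v$ be the
set of positive closed $(p,p)$-currents on $D$ with slice mass 1 and
support in $M''\times N$. Let $\Cc_h$ be the set of positive closed
$(q,q)$-currents on $D$ with slice mass 1 and support in $M\times N''$.

We need the following version of the Poincar\'e lemma.

\begin{lemma}\label{l:poincare}
Let $B$ and $F$ be convex domains in complex vector spaces. Let $\Psi$ be
a smooth closed form of degree $\dim_{\mathbb R}F$ on $B\times F$,
supported in $B\times K$ with $K\subset F$ compact. If its integral on
some fiber $\{b\}\times F$ is zero, then $\Psi=\dd U$ for a smooth form
$U$ supported in $B\times K'$ with $K'\subset F$ compact.
\end{lemma}
\begin{proof}
Let $\Psi_0$ be the restriction of $\Psi$ to $\{b\}\times F$. The
homotopy formula for $(z,w)\mapsto(b+t(z-b),w)$, $0\leq t\leq1$, gives
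$\Psi=\Psi_0(w)+\dd U_1$ with $U_1$ supported in $B\times K$. The form
$\Psi_0$ has top degree on $F$, compact support and integral zero. So it
has a primitive with compact support in $F$ \cite[Chapter I]{BT}.
\end{proof}

Let $S$ be a smooth closed horizontal $(q,q)$-form. The lemma, applied to
$S-\|S\|_h\pi_2^*\Omega$, shows that for every closed vertical
$(p,p)$-current $R$,
\begin{equation}\label{e:pairing}
\langle R,S\rangle=\|R\|_v\|S\|_h.
\end{equation}

\topic{Test forms.} The next lemma is a variant of \cite[Lemma 2.2]{DS}.

\begin{lemma}\label{l:span}
Let $N_0\subset N$ be open and $K\subset M\times N_0$ compact. There are
finitely many smooth positive closed horizontal $(q,q)$-forms on $D$, of
slice mass $1$ and supported in $M\times N_0$, which near $K$ have
constant coefficients and constitute a basis of the real $(q,q)$-forms.
\end{lemma}
\begin{proof}
Choose a smooth probability measure $\Omega$ with compact support in
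$N_0$ which, near $\pi_2(K)$, is a positive constant times the volume
form $v$ of $\C^q$. We select the forms among the $\ell^*\Omega$, where
$\ell:\C^k\to\C^q$ is linear and close to $\pi_2$. As $\ell$ runs over
all linear maps, the forms $\ell^*v$ span the real $(q,q)$-forms with
constant coefficients \cite[III.1]{De}. They depend polynomially on
$(\ell,\overline\ell)$, so those with $\ell$ close to $\pi_2$ already
span.
\end{proof}

Take $N_0=N$, expand $\omega^q$ in this basis and use (\ref{e:pairing}).
We get, for weakly positive closed vertical $(p,p)$-currents $R$ and
compact sets $K\subset D$,
\begin{equation}\label{e:mass}
\|R\|_K\leq C_K\|R\|_v.
\end{equation}
The same holds for horizontal currents. In particular, the elements of
$\Cc_v$ and $\Cc_h$ have uniformly bounded mass on $D'$.

\topic{Translations.}
Put $\tau_a(x):=x+a$ and $\sigma(x,y):=y-x$. The smooth closed form
$$\Theta:=\sigma^*\rho$$
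is a regularization of the diagonal of $\C^k\times\C^k$. Let $R$ be a
closed $(p,p)$-current supported in $M''\times N$. For $0<r\leq1$, the
convolution $R*\rho_r:=\int(\tau_{ra})_*R\ \rho(a)$ is a bounded smooth
closed form on $D'$. It is vertical in $D'$ and has the same slice mass
as $R$. We write $R*\rho$ when $r=1$.

\begin{lemma}\label{l:submean}
Let $R$ be a weakly positive closed $(p,p)$-current on $D$ supported in
$M''\times N$, and let $S\in\Cc_h$ be smooth. Let $\varphi$ be a smooth
p.s.h. function near $\supp(R)\times\supp(S)$. Then
$$u(a):=\big\langle R,\ \varphi(x,x+a)\,\tau_a^*S\big\rangle$$
is smooth and p.s.h. for $\|a\|<2\epsilon$. In particular,
$u(0)\leq\int u\,\rho=\langle R\otimes S,\varphi\Theta\rangle$.
\end{lemma}
\begin{proof}
If $x\in M''\times N$, $y\in M\times N''$ and $\|y-x\|\leq2\epsilon$,
then $x$ and $y$ lie in a fixed compact subset of $D'$. So $\sigma$ is
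proper on $\supp(R\otimes S)$ above the ball $\|a\|<2\epsilon$. In the
coordinates $(x,a)=(x,y-x)$, we see that $u=\sigma_*(\varphi\,R\otimes
S)$. Therefore $\ddc u=\sigma_*\big(\ddc\varphi\wedge(R\otimes
S)\big)\geq0$. Smoothness follows from the formula defining $u$.
\end{proof}

\section{Horizontal-like maps}\label{s:maps}

\topic{Definition and action on currents.}
An {\it invertible horizontal-like map} on $D$ is a biholomorphic map $f$
from a vertical open set $f^{-1}(D)\subset D$ onto a horizontal open set
$f(D)\subset D$ whose graph $\Gamma$ is closed in $D\times D$
\cite{DS,DNS}. We choose $M''$ and $N''$ so that $f^{-1}(D)$ is vertical
in $M''\times N$ and $f(D)$ is horizontal in $M\times N''$. Exchanging
$M$ and $N$ makes $f^{-1}$ horizontal-like. Thus each statement below has
a {\it mirror statement}, which we use freely.

Since $\Gamma$ is closed, the preimage of a closed vertical set is closed
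in $D$. So $f^*$, followed by extension by zero, acts on vertical
currents. It commutes with $\dd$ and preserves smoothness and positivity.
Its adjoint $f_*$ acts in the same way on horizontal currents.

If $y\in D'$ and $f^{-n}(y)\in M\times N''$, then the points $f^{-j}(y)$,
$0\leq j\leq n$, all lie in $D'$. The set $\Gamma\cap(\overline{D'}\times
\overline{D'})$ is compact, so the chain rule gives a constant $A>1$ such
that
\begin{equation}\label{e:deriv}
\|Df^{-n}(y)\|+\|D^2f^{-n}(y)\|\leq A^n
\quad\mbox{for such $y$ and $n\geq1$.}
\end{equation}

\topic{Green currents and equilibrium measure.}
By \cite{DS}, there is an integer $d\geq1$, the {\it main dynamical
degree}, such that $f^*$ and $f_*$ multiply by $d$ the slice masses of
positive closed vertical $(p,p)$-currents and horizontal
$(q,q)$-currents respectively. For a vertical current $R$ and a
horizontal current $\Phi$, of any degrees, we write
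$$R_n:=d^{-n}(f^n)^*R\qquad\mbox{and}\qquad\Phi_n:=d^{-n}(f^n)_*\Phi.$$
These operations preserve $\Cc_v$ and $\Cc_h$. The objects in Theorem
\ref{t:main} are defined by the following result of Dinh and Sibony
\cite{DS}.

\begin{theorem}\label{t:DS}
There are currents $T_+\in\Cc_v$, $T_-\in\Cc_h$ and an invariant
probability measure $\mu$, supported in $\supp(T_+)\cap\supp(T_-)$, such
that
$$R_n\to T_+,\qquad S_n\to T_-,\qquad R_n\wedge S_n\to\mu$$
for all smooth $R\in\Cc_v$ and $S\in\Cc_h$. Moreover, $f^*T_+=dT_+$ and
$f_*T_-=dT_-$.
\end{theorem}

By invariance, $\supp(T_\pm)\subset f^{\mp n}(D)$ for all $n\geq0$. The
identity $\mu=T_+\wedge T_-$ is also proved in \cite{DS}, but we will
never multiply two singular currents on $D$.

\topic{Dynamical degrees.} Following \cite{DNS}, define for $0\leq s\leq p$
$$d_s^+:=\limsup_{n\to\infty}\Big(\sup_X\|(f^n)_*X\|_{M'\times N}\Big)^{1/n},$$
where $X$ runs over the positive closed currents of bidimension $(s,s)$
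and mass 1 on $D'$ which are horizontal in $D'$. The mirror definition
gives $d_s^-$ for $0\leq s\leq q$. Recall that $\delta_+=d^+_{p-1}$ and
$\delta_-=d^-_{q-1}$.

\begin{lemma}\label{l:mass}
Let $\kappa>\delta_+/d$. There is $C>0$ such that for all $S\in\Cc_h$,
all $\phi$ and all $n\geq0$,
$$\|(\omega\wedge S)_n\|_{D'}\leq C\kappa^n\qquad\mbox{and}\qquad
\|\dd(\phi S)_n\|_{D'}\leq C\kappa^{n/2}\|\phi\|_{\Cc^1}.$$
\end{lemma}
\begin{proof}
The current $\omega\wedge S$ has bidimension $(p-1,p-1)$, is horizontal
in $D'$ and has bounded mass there. Its image by $f$ depends only on its
restriction to $D'$. So for large $n$ the first estimate is the
definition of $\delta_+$. For the remaining $n$, apply (\ref{e:deriv}) to
$(\omega\wedge S)_n=(f^{-n})^*\omega\wedge S_n$.

Assume that $\|\phi\|_{\Cc^1}\leq1$ and put $h:=\phi\circ f^{-n}$. Then
$$\dd(\phi S)_n=2\,{\rm Re}\,(\partial h\wedge S_n)\qquad\mbox{and}\qquad
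i\partial h\wedge\overline\partial h\wedge S_n\lesssim(\omega\wedge S)_n.$$
To bound the mass of $\partial h\wedge S_n$, it is enough to test it on
forms $\overline\theta\wedge\Lambda$. Here $\theta$ is a $(1,0)$-form
with compact support in $D'$ and sup-norm at most 1, and $\Lambda$
belongs to a fixed basis of the constant $(p-1,p-1)$-forms consisting of
positive forms. By the Cauchy-Schwarz inequality,
$$\Big|\int\partial h\wedge\overline\theta\wedge\Lambda\wedge S_n\Big|^2
\leq\int_{D'}i\partial h\wedge\overline\partial h\wedge\Lambda\wedge S_n
\cdot\int_{D'}i\theta\wedge\overline\theta\wedge\Lambda\wedge S_n .$$
The first factor is $\lesssim\kappa^n$. The second is bounded because
$S_n\in\Cc_h$.
\end{proof}

From now on, $f$ is as in Theorem \ref{t:main} and we fix $\kappa$ with
$\max(\delta_+,\delta_-)/d<\kappa<1$.

\section{Convergence theorems}\label{s:cv}

The first assertion of Theorem \ref{t:main} follows from the next result
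and its mirror statement.

\begin{theorem}\label{t:unique}
If $R$ is a weakly positive closed vertical $(p,p)$-current on $D$, then
$R_n$ converges to $\|R\|_vT_+$.
\end{theorem}

We begin with smooth forms, for which the convergence is exponential.

\begin{proposition}\label{p:smooth}
Let $R$ be a smooth closed $(p,p)$-form on $D'$, vertical in $D'$ and of
slice mass $1$. There is $C>0$ such that for all smooth $S\in\Cc_h$, all
$\phi$ and all $n\geq0$,
\begin{align}
\big|\langle R,(\phi S)_n\rangle-\langle T_+,\phi S\rangle\big|
&\leq C\kappa^{n/2}\|\phi\|_{\Cc^1},\label{e:cvT}\\
\big|\langle R\wedge T_-,\phi\circ f^{-n}\rangle-\langle\mu,\phi\rangle\big|
&\leq C\kappa^{n/2}\|\phi\|_{\Cc^1}.\label{e:cvmu}
\end{align}
\end{proposition}
\begin{proof}
Fix a smooth $R'\in\Cc_v$. By Lemma \ref{l:poincare}, $R-R'=\dd U$ on
$D'$, where $U$ is smooth and vertical in $D'$, hence bounded on
$M'\times N''$. Stokes' formula and Lemma \ref{l:mass} give
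\begin{equation}\label{e:stokes}
|\langle R-R',(\phi S)_n\rangle|=|\langle U,\dd(\phi S)_n\rangle|
\lesssim\kappa^{n/2}\|\phi\|_{\Cc^1}
\end{equation}
uniformly in $S$. For $R=R'_1$, the left hand side is $|\langle
R'_{n+1}-R'_n,\phi S\rangle|$. Summing a geometric series, we obtain
(\ref{e:cvT}) for $R'$. Then (\ref{e:stokes}) gives it for $R$.

Now fix $S$ and apply (\ref{e:cvT}) to the forms $S_m$. With $R=R'$ and
$n=m$, it shows that
$$\lim_{m\to\infty}\langle T_+,\phi S_m\rangle=
\lim_{m\to\infty}\langle R'_m\wedge S_m,\phi\rangle=\langle\mu,\phi\rangle.$$
With $R$ and $n$ fixed and $m\to\infty$, it then gives (\ref{e:cvmu}),
because $(\phi S_m)_n=(\phi\circ f^{-n})S_{m+n}$ tends to $(\phi\circ
f^{-n})T_-$.
\end{proof}

\begin{remark}
Estimate (\ref{e:stokes}) and its mirror statement show directly that
$R_n$, $S_m$ and $R_n\wedge S_m$ converge, for smooth $R\in\Cc_v$ and
$S\in\Cc_h$. So under our hypothesis, Theorem \ref{t:DS} serves only to
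identify the limits with the objects of \cite{DS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:unique}]
By (\ref{e:mass}) we can assume that $\|R\|_v=1$. By (\ref{e:pairing}) we
have $\|R_1\|_v=\langle R,S_1\rangle=1$ for any smooth $S\in\Cc_h$. So,
replacing $R$ by $R_1$, we can assume that $R$ is supported in $M''\times
N$.

Since $R_{n+1}=d^{-1}f^*R_n$ and $f(D)$ is horizontal in $M\times N''$,
it suffices to prove the convergence on $M\times N''$. A smooth function
with compact support is a difference of smooth p.s.h. functions. Hence,
by Lemma \ref{l:span}, it suffices to test against $\Phi=\phi S$, where
$S\in\Cc_h$ is smooth and $\phi$ is p.s.h.

The function $u_n(a):=\langle R,\tau_a^*\Phi_n\rangle$ is p.s.h., by
Lemma \ref{l:submean} applied to $S_n$ and $\varphi(x,y)=\phi(f^{-n}(y))$.
Therefore its radial mean
$$m_n(r):=\int u_n(ra)\,\rho(a)=\langle R*\rho_r,\Phi_n\rangle,
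\qquad 0<r\leq1,$$
is a non-decreasing convex function of $\log r$. By (\ref{e:cvT}), both
$m_n(1)$ and $m_n(1/2)$ are equal to $\langle
T_+,\Phi\rangle+O(\kappa^{n/2})$. So for every $j\geq1$,
$$0\leq m_n(1)-m_n(2^{-j})\leq j\,\big(m_n(1)-m_n(1/2)\big)
\lesssim j\kappa^{n/2}.$$
On the other hand, (\ref{e:deriv}) gives $\|\Phi_n\|_{\Cc^1(D')}\lesssim
A^{2kn}$, whence $|u_n(0)-m_n(r)|\lesssim rA^{2kn}$. As $u_n(0)=\langle
R_n,\Phi\rangle$, we obtain
$$|\langle R_n-T_+,\Phi\rangle|\lesssim j\kappa^{n/2}+2^{-j}A^{2kn}.$$
For $j=n^2$, the right hand side tends to 0.
\end{proof}

\section{Properties of the equilibrium measure}\label{s:measure}

Both remaining assertions rest on the following inequality. Define
$$\nu:=(T_+*\rho)\wedge T_-.$$
This is a probability measure with compact support in $D'$.

\begin{proposition}\label{p:key}
Let $n,m\geq0$. If $\varphi$ is a smooth p.s.h. function on
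$f^{-n}(D)\times f^m(D)$, then
\begin{equation}\label{e:key}
\langle\mu,\varphi(x,x)\rangle\leq\langle T_+\otimes T_-,\varphi\Theta\rangle.
\end{equation}
If $\varphi$ is a smooth p.s.h. function on $f^m(D)$, then
$\langle\mu,\varphi\rangle\leq\langle\nu,\varphi\rangle$.
\end{proposition}
\begin{proof}
Take smooth $R\in\Cc_v$ and $S\in\Cc_h$. For $l\geq\max(n,m)$, the forms
$R_l\otimes S_l$ are supported in $f^{-n}(\overline{M''}\times N)\times
f^m(M\times\overline{N''})$. This is a closed subset of $D\times D$
contained in the domain of $\varphi$. Lemma \ref{l:submean} gives
$$\langle R_l\wedge S_l,\varphi(x,x)\rangle\leq
\langle R_l\otimes S_l,\varphi\Theta\rangle.$$
Both sides are integrals over fixed compact subsets of the domain of
$\varphi$, and we let $l\to\infty$. If $\varphi$ depends only on the
second variable, the right hand side equals $\langle(R_l*\rho)\wedge
S_l,\varphi\rangle$. This tends to $\langle\nu,\varphi\rangle$, since
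$R_l*\rho\to T_+*\rho$ uniformly on $D'$.
\end{proof}

\topic{Decay of correlations.} Define
$$I_n(\phi,\psi):=\langle\mu,(\phi\circ f^n)\psi\rangle-
\langle\mu,\phi\rangle\langle\mu,\psi\rangle.$$
We prove the second assertion of Theorem \ref{t:main} with
$\lambda=\kappa^{-1/16}$.

\begin{theorem}\label{t:mixing}
For $0<\alpha,\beta\leq2$, for $\phi$ of class $\Cc^\alpha$ and $\psi$ of
class $\Cc^\beta$ on $D$, we have $|I_n(\phi,\psi)|\leq
C_{\alpha,\beta}\,\kappa^{n\alpha\beta/16}\|\phi\|_{\Cc^\alpha}\|\psi\|_{\Cc^\beta}$.
\end{theorem}

We first evaluate the right hand side of (\ref{e:key}) on products.

\begin{lemma}\label{l:product}
For smooth $\phi,\psi$ and $n,m\geq0$, we have
$$\Big|\big\langle T_+\otimes T_-,\phi(f^n(x))\psi(f^{-m}(y))\,\Theta\big\rangle
-\langle\mu,\phi\rangle\langle\mu,\psi\rangle\Big|
\lesssim(\kappa^{n/2}+\kappa^{m/2})\|\phi\|_{\Cc^1}\|\psi\|_{\Cc^1}.$$
\end{lemma}
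\begin{proof}
Write $x=(x',x'')$ and $y=(y',y'')$ in $\C^p\times\C^q$. Let $W\subset
D'\times D'$ be the set where
$$(x',y'')\in B:=M''\times N''\qquad\mbox{and}\qquad(y',x'')\in F:=M'\times N',$$
so that $W\simeq B\times F$. Fix smooth $R\in\Cc_v$ and $S\in\Cc_h$. On
$W$, the closed forms $\Theta$ and $S\otimes R=S(x)\wedge R(y)$ are
supported in $B\times K$ for a compact $K\subset F$, and both have
integral 1 on the fibers $\{b\}\times F$. By Lemma \ref{l:poincare},
$$\Theta=S\otimes R+\dd U\quad\mbox{on }W,$$
where $U$ is smooth and supported in $B\times K'$ with $K'\subset F$
compact.

Put $X:=(\phi T_+)_n=(\phi\circ f^n)T_+$ and $Y:=(\psi T_-)_m=(\psi\circ
f^{-m})T_-$. On $\supp(T_+\otimes T_-)$, the point $(x',y'')$ stays in a
compact subset of $B$. So this support meets those of $\Theta$, $S\otimes
R$ and $U$ in compact subsets of $W$. Stokes' formula gives
$$\big|\langle X\otimes Y,\Theta\rangle-\langle X,S\rangle\langle R,Y\rangle\big|
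\lesssim\|\dd X\|_{D'}\|Y\|_{D'}+\|X\|_{D'}\|\dd Y\|_{D'}.$$
By Lemma \ref{l:mass} and its mirror statement, the right hand side
satisfies the required bound. Finally, by (\ref{e:cvmu}) and its mirror
statement,
$$|\langle R,Y\rangle-\langle\mu,\psi\rangle|\lesssim\kappa^{m/2}\|\psi\|_{\Cc^1}
\qquad\mbox{and}\qquad
|\langle X,S\rangle-\langle\mu,\phi\rangle|\lesssim\kappa^{n/2}\|\phi\|_{\Cc^1}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixing}]
Suppose first that $\phi$ and $\psi$ are smooth with $\Cc^2$ norms at
most 1. For a constant $c$ depending only on $k$, the two functions
$$\varphi_\pm(x,y):=\pm\phi(x)\psi(y)+c\|x\|^2+c\|y\|^2$$
are p.s.h. on $D\times D$. Apply (\ref{e:key}) to
$\varphi_\pm(f^n(x),f^{-m}(y))$, and Lemma \ref{l:product} to each of the
three terms on its right hand side. Since $\mu$ is invariant, the
quantity $2c\langle\mu,\|x\|^2\rangle$ appears on both sides and cancels.
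What remains is
$$\pm I_{n+m}(\phi,\psi)\leq C(\kappa^{n/2}+\kappa^{m/2}).$$
Taking $m=n$ or $m=n+1$, we conclude that
$|I_n(\phi,\psi)|\lesssim\eta\|\phi\|_{\Cc^2}\|\psi\|_{\Cc^2}$ for all
$n$, where $\eta:=\kappa^{n/4}$.

In general, multiply $\phi$ and $\psi$ by a fixed cut-off function equal
to 1 near $\supp(\mu)$. For $0<t\leq1$, convolution at scale $t$ gives a
smooth $\phi_t$ with
$$\|\phi-\phi_t\|_\infty\lesssim t^\alpha\|\phi\|_{\Cc^\alpha}\qquad\mbox{and}\qquad
\|\phi_t\|_{\Cc^2}\lesssim t^{\alpha-2}\|\phi\|_{\Cc^\alpha}.$$
We also have $|I_n(\phi,\psi)|\leq2\|\phi\|_\infty\|\psi\|_\infty$. The
choice $t=\eta^{1/2}$ gives
$|I_n(\phi,\psi)|\lesssim\eta^{\alpha/2}\|\phi\|_{\Cc^\alpha}\|\psi\|_{\Cc^2}$
for smooth $\psi$. Regularizing $\psi$ at scale $\eta^{\alpha/4}$ then
gives the factor $\eta^{\alpha\beta/4}$.
\end{proof}

\topic{Lyapounov exponents.}
Put $g:=f^{-1}$. Theorem \ref{t:mixing} implies that $\mu$ is ergodic.
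Let $\gamma_1\geq\cdots\geq\gamma_k$ be the Lyapounov exponents of $g$
for $\mu$, repeated according to their complex multiplicities. Those of
$f$ are the numbers $-\gamma_j$. So the third assertion of Theorem
\ref{t:main} is the following result together with its mirror statement.

\begin{theorem}\label{t:hyp}
We have $\gamma_{q+1}\leq-\frac12\log(d/\delta_+)$.
\end{theorem}

Let $s_{1,n}\geq\cdots\geq s_{k,n}>0$ be the singular values of $Dg^n$.
They are continuous functions on $f^n(D)$.

\begin{lemma}\label{l:singular}
For every $\delta>\delta_+$, we have $\langle\nu,\log
s_{q+1,n}\rangle\leq\frac n2\log(\delta/d)+O(1)$.
\end{lemma}
\begin{proof}
At a given point, choose unitary coordinates in which $\omega=\sum e_i$
and $(g^n)^*\omega=\sum s_{i,n}^2e_i$, where $e_i$ is a fixed multiple of
$\sqrt{-1}\,\dd z_i\wedge\dd\overline z_i$. Write $e_I:=\bigwedge_{i\in
I}e_i$. Every set $I$ of $p$ indices contains an index $i\leq q+1$. Hence
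$$(g^n)^*\omega\wedge\omega^{p-1}
=(p-1)!\sum_{|I|=p}\Big(\sum_{i\in I}s_{i,n}^2\Big)e_I
\ \geq\ \frac1p\,s_{q+1,n}^2\,\omega^p.$$
Since $T_+*\rho$ is bounded, $\nu\lesssim\omega^p\wedge T_-$ on $D'$.
Since $T_-$ is invariant, $(g^n)^*\omega\wedge T_-=(\omega\wedge T_-)_n$.
Lemma \ref{l:mass}, with $\delta/d$ in place of $\kappa$, now gives
$$\langle\nu,s_{q+1,n}^2\rangle\lesssim
\int_{D'}(\omega\wedge T_-)_n\wedge\omega^{p-1}\lesssim(\delta/d)^n.$$
We conclude by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
For $1\leq j\leq k$, define
$$\varphi_{j,n}:=\log\big\|{\textstyle\bigwedge^j}Dg^n\big\|,$$
using the Hilbert-Schmidt norm. As $\bigwedge^jDg^n$ is holomorphic and
nowhere zero, $\varphi_{j,n}$ is smooth and p.s.h. on $f^n(D)$. It
satisfies
$$\varphi_{j,n}=\log(s_{1,n}\cdots s_{j,n})+O(1)\qquad\mbox{and}\qquad
\varphi_{j,n+m}\leq\varphi_{j,n}+\varphi_{j,m}\circ g^n.$$
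By Oseledec's theorem \cite{Ru} and bounded convergence,
$\frac1n\langle\mu,\varphi_{j,n}\rangle$ tends to
$\gamma_1+\cdots+\gamma_j$.

Fix $\delta>\delta_+$ and $m\geq1$, and let $n=lm$. We use Proposition
\ref{p:key} for $\varphi_{q+1,n}$, then subadditivity for
$\varphi_{q,n}$ together with Lemma \ref{l:singular}:
\begin{align*}
\langle\mu,\varphi_{q+1,n}\rangle
&\leq\langle\nu,\varphi_{q+1,n}\rangle
=\langle\nu,\varphi_{q,n}\rangle+\langle\nu,\log s_{q+1,n}\rangle+O(1)\\
&\leq\sum_{i=0}^{l-1}\langle\nu,\varphi_{q,m}\circ g^{im}\rangle
+\frac n2\log(\delta/d)+O(1).
\end{align*}
The compact set $\supp(T_-)\cap\overline{D'}$ is mapped into itself by
$g$ and carries both $\mu$ and $\nu$. The function $\varphi_{q,m}$ is
smooth near this set. So (\ref{e:cvmu}), with $R=T_+*\rho$, shows that
$\langle\nu,\varphi_{q,m}\circ g^{im}\rangle$ tends to
$\langle\mu,\varphi_{q,m}\rangle$ as $i\to\infty$. Dividing by $n$ and
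letting $l\to\infty$, we obtain
$$\gamma_1+\cdots+\gamma_{q+1}\leq
\frac1m\langle\mu,\varphi_{q,m}\rangle+\frac12\log(\delta/d).$$
When $m\to\infty$, this becomes $\gamma_{q+1}\leq\frac12\log(\delta/d)$.
It remains to let $\delta$ decrease to $\delta_+$. The proof of Theorem
\ref{t:main} is complete.
\end{proof}

\section{Examples and open problems}\label{s:ex}

In dimension 2 we have $\delta_\pm=1$, so Theorem \ref{t:main} applies as
soon as $d\geq2$. In higher dimension, the hypothesis is verified in
\cite[Section 6]{DNS} for regular polynomial automorphisms with linear
indeterminacy sets and for their small perturbations. The following
horseshoes show that the factor $1/2$ in Theorem \ref{t:main} cannot be
replaced by a larger constant.

\begin{example}
Let $M=N$ be the unit disc of $\C$. There is $c>0$ such that, for every
$d\geq2$, it contains $d$ disjoint closed discs of radius $r=c/\sqrt d$.
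Denote their centers by $a_j$ and define
$$f(z,w):=\big((z-a_j)/r,\ a_j+rw\big)\qquad\mbox{for }|z-a_j|<r,\ |w|<1.$$
This is an invertible horizontal-like map with main degree $d$ and
$\delta_\pm=1$. Its exponents are $\pm\log(1/r)=\pm\frac12\log d+O(1)$.
\end{example}

We have not tried to optimize the rate of mixing.

\begin{question}
For $\Cc^2$ observables, Theorem \ref{t:mixing} gives $O(\kappa^{n/4})$
for every $\kappa$ with $\max(\delta_+,\delta_-)/d<\kappa<1$. What is the
best exponent in place of $1/4$?
\end{question}

\end{document}
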